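\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\def\pp{{\mathfrak p}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}

\begin{document}
\title[Reduced algebras of fixed degree]{Castelnuovo-Mumford regularity and\\
Hilbert functions of reduced algebras\\ of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Castelnuovo-Mumford regularity, arithmetic degree, radical ideal, prime ideal, Hilbert function.}
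\subjclass[2020]{13D02, 13D40, 14N20}

\begin{abstract}
Kleiman and Hoa bounded the Castelnuovo-Mumford regularity of a reduced graded algebra in terms of its arithmetic degree and its dimension. We determine when the dimension can be left out. Over an algebraically closed field, the regularity of a union of varieties of prescribed degrees is bounded if and only if there are at most three of them or all of them are linear. In every other case, starting with three linear spaces and a quadric, it can be doubly exponential in the dimension. The regularity of prime ideals over a field $K$ is bounded in terms of the degree if and only if $K$ is algebraically closed or real closed; over $\mathbb Q$ it is unbounded in degree $8$. We also show that, from degree $5$ on, the number of Hilbert functions of reduced algebras is doubly exponential in the dimension.
\end{abstract}
\maketitle

\section*{Introduction}

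Let $I$ be a homogeneous radical ideal of $R=K[x_1,...,x_n]$, where $K$ is an algebraically closed field, and let $S=R/I$ have dimension $d\ge 2$ and degree $e$. The arithmetic degree $\adeg I$ is the sum of the degrees of the minimal primes of $I$. Extending a theorem of Kleiman [Kl] on equidimensional algebras, Hoa [H] showed that only finitely many Hilbert functions occur once $\adeg I$ and $d$ are given. The core of his proof is the estimate
\begin{equation}\label{Hoa}
\reg I\le \Big(\frac{e(e-1)}2+\adeg I\Big)^{2^{d-2}}\le (\adeg I)^{2^{d-1}}.
\end{equation}
He compared it with the Eisenbud-Goto conjecture [EG], in which the dimension plays no role. This raises a basic question: is the regularity of a reduced algebra bounded by {\it some} function of its arithmetic degree alone?

The known results point to a positive answer. Derksen and Sidman [DS] proved that $\reg I\le \adeg I$ for every union of linear spaces. McCullough and Peeva [MP] disproved the Eisenbud-Goto conjecture and excluded all polynomial bounds. Nevertheless Caviglia, Chardin, McCullough, Peeva and Varbaro [C+] deduced from the work of Ananyan and Hochster [AH] that the regularity of a prime ideal is bounded by a function of its degree. For unmixed radical ideals, and for prime ideals over other fields, their bound also involves the height. The same distinction between fields appears in the explicit bounds of Caviglia, Liang and Meng [CLM]. The height is not controlled by the degree, as two skew linear spaces show, and we know of no earlier result deciding whether it is needed.

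Our first theorem answers the question for every choice of degrees of the components. We say that $I$ has {\it type} $(e_1,...,e_k)$ if its minimal primes have degrees $e_1\ge\cdots\ge e_k$. In the three theorems below, $\varepsilon>0$ and $d_0$ are absolute constants.

\begin{Theorem}\label{I1} Let $K$ be algebraically closed, and let $e_1\ge\cdots\ge e_k\ge 1$.
\begin{itemize}
\item[(i)] If $k\le 3$ or $e_1=1$, then the regularity of radical ideals of type $(e_1,...,e_k)$ is bounded by a constant depending only on the type.
\item[(ii)] If $k\ge 4$ and $e_1\ge 2$, then for every $d\ge d_0$ there is an unmixed radical ideal of type $(e_1,...,e_k)$ and dimension $d$ which has a minimal generator of degree at least $2^{2^{\varepsilon d}}$.
\end{itemize}
\end{Theorem}

Thus the regularity is bounded for $\adeg I\le 4$, and no bound exists for $\adeg I=5$. Moreover, the double exponent in (\ref{Hoa}) is necessary for each fixed arithmetic degree at least $5$. By contrast, the doubly exponential examples of [MP] have degree exponential in the dimension. In (i), the case $e_1=1$ is [DS], and the case $k\le 2$ follows at once from [AH] and [C+]. The new case is $k=3$.

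Over other fields a single prime ideal may have several geometric components. This leads to our second theorem.

\begin{Theorem}\label{I2} Let $K$ be an arbitrary field.
\begin{itemize}
\item[(i)] The regularity of homogeneous prime ideals in polynomial rings over $K$ is bounded by a function of their degree if and only if $K$ is algebraically closed or real closed.
\item[(ii)] If $K$ has a simple extension of degree $q\ge 4$, then there are homogeneous prime ideals of degree $2q$ with minimal generators of arbitrarily large degree. If $K$ is also infinite, this degree can be made at least $2^{2^{\varepsilon d}}$ in each dimension $d\ge d_0$.
\item[(iii)] If $K$ is perfect, the regularity of homogeneous prime ideals of degree at most $7$ is bounded.
\end{itemize}
\end{Theorem}

In particular, over $\mathbb Q$ and over finite fields, $8$ is the first degree in which prime ideals have unbounded regularity.

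Finally we determine the order of growth in the finiteness theorem of Kleiman and Hoa. For $K$ algebraically closed, let $h(a,d)$ be the number of Hilbert functions of reduced standard graded $K$-algebras of dimension $d$ and arithmetic degree at most $a$.

\begin{Theorem}\label{I3} If $a\le 4$, then $h(a,d)\le 2^{O(d^2)}$. If $a\ge5$ is fixed and $d\ge d_0$, then
$$2^{2^{\varepsilon d}}\le h(a,d)\le 2^{2^{d+O(\log d)}}.$$
The lower bound already holds for equidimensional algebras of degree $5$.
\end{Theorem}

We do not determine the best value of $\varepsilon$, nor the constants in Theorem \ref{I1}(i).

The line between three and four components reflects a fact of linear algebra: there are finitely many indecomposable triples of subspaces, but there are indecomposable quadruples of arbitrarily large dimension (see [GP], and [DR] for the version over field extensions). We use such a quadruple as the linear spans of the components. It produces many linear forms $x_{li},y_j$ which multiply by the rule $x_{li}y_j=\delta_{ij}s_l$. The single quadric $\sum x_{li}h_{li}$ then stores an arbitrary matrix $(h_{li})$ of linear forms, and the kernel of this matrix becomes a quotient of $I$. The idea of storing many polynomials as the coefficients of one form was used by McCullough [Mc]. Ullery [U] built ideals of large regularity having a prescribed module as a quotient. The double exponent comes from the ideals of Mayr and Meyer [MM]. The tridiagonal determinants used for Theorem \ref{I3} are modelled on the examples of Katzman [Ka] and of Singh and Swanson [SS].

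Section \ref{A} proves Theorem \ref{I1}(i). In Section \ref{B} we compress the Mayr-Meyer ideals into linear matrices with four rows. The main construction and the proof of Theorem \ref{I1}(ii) are in Section \ref{C}. Theorems \ref{I2} and \ref{I3} are proved in Sections \ref{D} and \ref{E}.

\section{Bounds for at most three components}\label{A}

All polynomial rings are standard graded. The dimension and the degree of an ideal $I\subset R$ are those of $R/I$. In this section $K$ is algebraically closed. We use the following form of the Ananyan-Hochster theorem.

\begin{Theorem}\label{A1} {\rm [AH, Theorem D]} For every $c$ there is a number $c'$, independent of $K$ and of the number of variables, with the following property. Let $N$ be a graded $R$-module given by at most $c$ generators and $c$ relations, all homogeneous of degrees between $0$ and $c$. Then:
\begin{itemize}
\item[(i)] The length, the ranks and the shifts of the minimal free resolution of $N$ are at most $c'$.
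\item[(ii)] $N$ has at most $c'$ associated primes, each generated by at most $c'$ forms of degree at most $c'$. Moreover, $N$ embeds into a sum $\bigoplus_{\pp\in {\rm Ass}\,N}N(\pp)$ of $\pp$-coprimary modules with $\pp^{c'}N(\pp)=0$.
\end{itemize}
\end{Theorem}

Fix an integer $e$. In this section ``bounded'' means bounded in terms of $e$ only. Let $\fl$ be an ideal generated by linear forms. A graded $R/\fl$-module is called {\it small} over $R/\fl$ if, as a module over this polynomial ring, it has a presentation as in Theorem \ref{A1} with $c$ bounded. A small module has bounded regularity, and the regularity is the same over $R$ and over $R/\fl$.

By Theorem \ref{A1}(i), the kernel of a graded map of small free $R/\fl$-modules is small. Exactly as for finitely presented modules over a coherent ring, it follows that kernels, images and cokernels of graded maps of small $R/\fl$-modules are small.

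We call an ideal {\it almost linear} if it is generated by any number of linear forms together with a bounded number of forms of bounded positive degree. Such an ideal has bounded regularity. The sum of two almost linear ideals $\fa,\fb$ is almost linear, so the exact sequence
\begin{equation}\label{MV}
0\to\fa\cap\fb\to\fa\oplus\fb\to\fa+\fb\to0
\end{equation}
shows that $\reg(\fa\cap\fb)$ is bounded.

A homogeneous prime $\pp$ of degree at most $e$ is almost linear [C+]. Indeed, after factoring out its linear forms, $\pp$ has height less than $e$. Its zero set is cut out by cones of degree at most $e$. Hence $\pp$ is a minimal prime of an ideal generated by fewer than $e$ forms of degree $e$, and Theorem \ref{A1}(ii) applies.

To pass from two ideals to three we need two lemmas.

\begin{Lemma}\label{A2} Let $\fa,\fb$ be almost linear ideals, and let $V=\fa_1\cap\fb_1$ be the space of their common linear forms. Then
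$$(\fa\cap\fb)/\fa\fb=\big(V\otimes_KR/(\fa+\fb)\big)\oplus N,$$
where the first summand is embedded by multiplication and $N$ is small over $R/(\fa_1+\fb_1)R$. In particular, $\fa\cap\fb$ is generated by $\fa\fb$, by $V$ and by a bounded number of forms of bounded degree.
\end{Lemma}

\begin{proof} Write $R=R'\otimes_K\Sym V$. Then $\fa=\fa'\oplus(V)$ and $\fb=\fb'\oplus(V)$, where $\fa',\fb'$ are almost linear ideals of $R'$ without a common linear form. We have
$$\fa\cap\fb=(\fa'\cap\fb')\oplus(V),\qquad \fa\fb=\fa'\fb'\oplus\big(V\otimes_K(\fa'+\fb')\big)\oplus(V)^2.$$
Since $V$ annihilates $(\fa\cap\fb)/\fa\fb$, this gives the required decomposition of $R$-modules, with
$$N=(\fa'\cap\fb')/\fa'\fb'=\Tor_1^{R'}(R'/\fa',R'/\fb').$$

Choose coordinates $R'=K[u,v,w]$ such that the sets of variables $u$ and $v$ are bases of $\fa'_1$ and $\fb'_1$. Let $\mathbf F$ be the minimal free resolution of $R'/\fa'$ over $K[v,w]$, and $\mathbf G$ that of $R'/\fb'$ over $K[u,w]$. Their lengths, ranks and shifts are bounded. Extending them to $R'$ and tensoring with the Koszul complexes on $u$ and on $v$, respectively, we get $R'$-free resolutions of $R'/\fa'$ and $R'/\fb'$. As $u,v$ is a regular sequence, the tensor product of these resolutions is quasi-isomorphic to $(\mathbf F/v\mathbf F)\otimes_{K[w]}(\mathbf G/u\mathbf G)$. This is a complex of small $K[w]$-modules, so $N$ is small over $K[w]$.
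\end{proof}

\begin{Lemma}\label{A3} Let $N$ be small over $R/\fl$, and let $s$ be arbitrary. If a submodule $U\subseteq N^s$ is generated by a bounded number of homogeneous elements of bounded degree, then $U$ is small over $R/\fl$.
\end{Lemma}

\begin{proof} We may assume $\fl=0$. Take $N(\pp)$ as in Theorem \ref{A1}(ii), and let $U(\pp)$ be the image of $U$ in $N(\pp)^s$. Both $U(\pp)$ and $\pp$ have a bounded number of generators, and a bounded power of $\pp$ kills $U(\pp)$. Hence $U(\pp)_\pp$ has bounded length. We can therefore select a bounded number of the $s$ coordinates such that the projection onto them is injective on $U(\pp)_\pp$. It is then injective on $U(\pp)$, which has no associated prime other than $\pp$.

Collecting the coordinates selected for all $\pp$, we obtain an embedding $U\to N^{s'}$ with $s'$ bounded. Thus $U$ is the image of a map from a small free module to a small module.
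\end{proof}

Theorem \ref{I1}(i) follows from [DS] if $e_1=1$, and from the next result if $k\le3$.

\begin{Theorem}\label{A4} If $\fa,\fb,\fc$ are almost linear ideals, then $\reg(\fa\cap\fb\cap\fc)$ is bounded.
\end{Theorem}

\begin{proof} Define $D$ by the exact sequence
$$0\to\fa\cap\fb\cap\fc\to(\fa\cap\fc)\oplus(\fb\cap\fc)\to(\fa+\fb)\cap\fc\to D\to0.$$
The two middle terms have bounded regularity by (\ref{MV}). So it suffices to bound $\reg D$.

Let $B=R/(\fa+\fb+\fc)$, let $\fl$ be generated by $\fa_1+\fb_1+\fc_1$, and put $V=(\fa_1+\fb_1)\cap\fc_1$. By Lemma \ref{A2},
$$\big((\fa+\fb)\cap\fc\big)/(\fa+\fb)\fc=(V\otimes_KB)\oplus N,$$
where $N$, like $B$, is small over $R/\fl$. The module $D$ is the quotient of this module by the images of $\fa\cap\fc$ and $\fb\cap\fc$. Applying the last statement of Lemma \ref{A2} to these two ideals, we get
$$D\cong\big((V'\otimes_KB)\oplus N\big)/U,\qquad V'=V/(\fa_1\cap\fc_1+\fb_1\cap\fc_1),$$
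where $U$ has a bounded number of homogeneous generators of bounded degree. Since $U\subseteq(B(-1)\oplus N)^s$ for some $s$, Lemma \ref{A3} shows that $U$ is small. Hence $\reg D\le\max\{\reg B+1,\ \reg N,\ \reg U-1\}$ is bounded.
\end{proof}

\section{Linear matrices with four rows}\label{B}

Let $H$ be a $p\times M$ matrix of forms of one common degree in a polynomial ring $K[z]$. We call $H$ {\it linear} if this degree is $1$. The generators of $\Coker H$ have degree $0$. We write $Z(H)\subseteq K[z]^M$ for the kernel of $H$, graded by the degree of the entries. Let $\sigma(H)$ be the largest degree of a minimal generator of $Z(H)$, or $0$ if $Z(H)=0$.

\begin{Example}\label{B1} Let $H_p$ be the $p\times(p+1)$ matrix with $z_1$ in the positions $(i,i)$, with $-z_2$ in the positions $(i,i+1)$, and with zeros elsewhere. Then $Z(H_p)$ is generated by $(z_2^p,z_1z_2^{p-1},...,z_1^p)$. Hence $\sigma(H_p)=p$ and $\reg\Coker H_p=p-1$.
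\end{Example}

These matrices suffice to prove that the regularity is unbounded in Theorems \ref{I1}(ii) and \ref{I2}(ii). The dimension of our examples will be roughly $pM$ plus the number of variables. For the doubly exponential bounds we therefore need matrices with a fixed number of rows. We start from the following theorem, in which a binomial means a difference of two monomials.

\begin{Theorem}\label{B2} {\rm ([MM]; see also [BS])} There is a constant $C_0$ such that for every $r\ge1$ there are binomials $g_0,...,g_m$ of degree at most $C_0$, with $m\le C_0r$ and in at most $C_0r$ variables, with the following property: $g_0\in(g_1,...,g_m)$, and in each expression $g_0=\sum_{i\ge 1} c_ig_i$ some $c_i$ has degree at least $2^{2^r}$.
\end{Theorem}

This holds over every field, since the existence of an expression of a given degree only depends on whether two monomials are connected in a certain graph.

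\begin{Lemma}\label{B3} Let $K$ be infinite. Let $N_0$ be a $K[z]$-module given by generators $\eta_1,...,\eta_p$ of degree $0$ and relations
$$h_k\eta_{i(k)}+h'_k\eta_{j(k)}\qquad(1\le k\le m),$$
where $h_k,h'_k$ are linear forms and every generator occurs in some relation. Then there is a linear matrix $H$ with $4$ rows and at most $4m$ columns over $K[z,v_1,...,v_m,w_1,...,w_m]$ such that $N_0(-1)$ is a direct summand of $\Coker H$ as a graded $K[z]$-module.
\end{Lemma}

\begin{proof} Let $\mathcal F$ be the free $K[z,v,w]$-module with basis $\gamma_1,...,\gamma_4$. Choose distinct $\lambda_1,...,\lambda_m\in K$ and put $\gamma^{(k)}=\gamma_3+\lambda_k\gamma_4$. Consider the surjective $K$-linear map
$$\psi:\bigoplus_k(Kv_k\gamma_1\oplus Kv_k\gamma_2)\to\bigoplus_iK\eta_i,\qquad v_k\gamma_1\mapsto\eta_{i(k)},\quad v_k\gamma_2\mapsto\eta_{j(k)}.$$
As the columns of $H$ take a basis of $\Ker\psi$ together with the elements
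$$\alpha_k=h_k\gamma_1+h'_k\gamma_2+w_k\gamma^{(k)},\qquad \beta_k=v_k\gamma^{(k)}\qquad(1\le k\le m).$$
We have $v_k\alpha_k-w_k\beta_k=h_kv_k\gamma_1+h'_kv_k\gamma_2$. Hence sending $\eta_i$ to any of its preimages under $\psi$ defines a $K[z]$-linear map $\iota:N_0(-1)\to\Coker H$.

To construct a left inverse, we define a $K[z]$-linear map $\pi:\mathcal F\to N_0$ on the basis elements $\omega\gamma_j$, where $\omega$ is a monomial in $v,w$. On $v_k\gamma_1$ and $v_k\gamma_2$ let $\pi=\psi$. For $k\ne l$ the vectors $\gamma^{(k)},\gamma^{(l)}$ form a basis of $K\gamma_3\oplus K\gamma_4$, so we may define $\pi$ on $v_kw_l\gamma_3$ and $v_kw_l\gamma_4$ by
$$\pi(v_kw_l\gamma^{(k)})=0,\qquad \pi(v_kw_l\gamma^{(l)})=-h_l\eta_{i(k)}-h'_l\eta_{j(k)}.$$
On all other basis elements let $\pi=0$.

We check that $\pi$ kills the product of each column with each monomial $\omega$. For a column in $\Ker\psi$ only $\omega=1$ has to be considered, and this case is clear. For $\beta_k$ only $\omega=w_l$ with $l\ne k$ has to be considered, and the first formula above applies. For $\alpha_l$ only $\omega=v_k$ has to be considered. If $k\neq l$, the second formula gives $\pi(v_k\alpha_l)=0$. If $k=l$, then $\pi(v_k\alpha_k)$ is the $k$-th relation of $N_0$. So $\pi$ factors through $\Coker H$, and $\pi\iota$ is the identity.
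\end{proof}

\begin{Proposition}\label{B4} Let $K$ be infinite. There is an absolute constant $C$ such that for every $r\ge 1$ there is a linear matrix $H$ with $4$ rows and at most $Cr$ columns, in at most $Cr$ variables $z_0,z_1,...$, with the following properties.
\begin{itemize}
\item[(i)] Some element $\xi\in\Coker H$ of degree $1$ is killed by a power of $z_0$, but not by $z_0^{2^{2^r}}$.
\item[(ii)] Let $H^+$ be obtained from $H$ by appending a column representing $\xi$. If $r$ exceeds an absolute constant, then $\sigma(H^+)\ge2^{2^{r/2}}$.
\end{itemize}
\end{Proposition}

\begin{proof} (i) Take $g_i=\omega_i-\omega'_i\in K[z_1,z_2,...]$ from Theorem \ref{B2}. Let $\Omega$ be the set of monomials dividing some $\omega_i$ or $\omega'_i$, $0\le i\le m$. It has $O(r)$ elements. For each $\omega\in\Omega\setminus\{1\}$ choose a variable $z_\omega$ dividing $\omega$. Let $N_0$ be the $K[z_0,z_1,...]$-module with generators $\eta_\omega$, $\omega\in\Omega$, and relations
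$$z_0\eta_\omega-z_\omega\eta_{\omega/z_\omega}\quad(\omega\ne1),\qquad z_0\eta_{\omega_i}-z_0\eta_{\omega'_i}\quad(1\le i\le m).$$
Put $\xi_0=\eta_{\omega_0}-\eta_{\omega'_0}$.

The substitution $z_0\mapsto1$, $\eta_\omega\mapsto\omega$ identifies $N_0/(z_0-1)N_0$ with the quotient of $K[z_1,z_2,...]$ by $(g_1,...,g_m)$, and it sends $\xi_0$ to $0$. As $\xi_0$ is homogeneous, $z_0^j\xi_0=0$ for some $j\ge 1$. For any such $j$, the vector $z_0^j\xi_0$ is a combination of the relations with coefficients of degree $j-1$. The same substitution turns this into an expression $g_0=\sum c_ig_i$ with $\deg c_i\le j-1$. Hence $j>2^{2^r}$. Now apply Lemma \ref{B3}, and let $\xi$ be the image of $\xi_0$.

(ii) The last entries of the vectors in $Z(H^+)$ form the annihilator $\fc$ of $\xi$. So $\fc$ is generated in degrees at most $D=\max\{\sigma(H^+),3\}$, and the ideal generated by $\fc_D$ contains a power of $z_0$. By Koll\'ar's Nullstellensatz [Ko], if an ideal generated by forms of degree $D\ge3$ in $\nu$ variables contains a power of $z_0$, then it contains $z_0^{D^\nu}$. Thus $D^{Cr}>2^{2^r}$, which gives (ii).
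\end{proof}

\section{Reduced algebras with at least four components}\label{C}

We first describe the four linear spaces. Fix $p\ge1$ and $M\ge2$. Take variables $x_{li}$ and $y_j$, where $1\le l\le p$ and $1\le i,j\le M$, and set $x_{l0}=x_{l,M+1}=0$. Let $\Lambda$ be the $2\times m$ matrix, $m=p(M+1)+M-1$, whose columns are
$$\begin{pmatrix}x_{li}\\ x_{l,i+1}\end{pmatrix}\quad(1\le l\le p,\ 0\le i\le M),\qquad
\begin{pmatrix}y_{j+1}\\ y_j\end{pmatrix}\quad(1\le j\le M-1).$$
Let $\varphi:K[a_1,...,a_m,b_1,...,b_m]\to K[x,y]$ be the surjection which sends $a$ to the first row of $\Lambda$ and $b$ to the second row. Put
$$Q_0=(a)\cap(b)\cap(a-b),\qquad J=\varphi(Q_0),$$
where $(a-b)=(a_1-b_1,...,a_m-b_m)$. Thus $J$ defines the intersection of the union of three skew linear spaces with a fourth linear space. Let $s_l=x_{l1}y_1$.

\begin{Lemma}\label{C1} With this notation:
\begin{itemize}
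\item[(i)] $x_{li}y_j\equiv\delta_{ij}s_l\pmod J$ for $1\le i,j\le M$.
\item[(ii)] $(x)^2+(x)(y)^2\subseteq J$.
\item[(iii)] The variables $x_{li}$ and the elements $s_1,...,s_p$ are linearly independent modulo $J$.
\end{itemize}
\end{Lemma}

\begin{proof} The ideal $(a)\cap(b)=(a)(b)$ contains no linear form. A quadric $\sum c_{\alpha\beta}a_\alpha b_\beta$ lies in $(a-b)$ if and only if the matrix $(c_{\alpha\beta})$ is alternating. Hence $J_1=0$, and $J_2$ is spanned by the $2\times2$ minors of $\Lambda$. The minors involving both $x$ and $y$ are
\begin{equation}\label{mixed}
x_{li}y_j-x_{l,i+1}y_{j+1}\qquad(0\le i\le M,\ 1\le j\le M-1).
\end{equation}

(i) By (\ref{mixed}) all the $x_{li}y_i$ are congruent to $s_l$. If $i<j$, lower both indices of $x_{li}y_j$ until $i=0$. If $i>j$, raise both until $i=M+1$. In either case the product becomes $0$.

(ii) The minors of two $x$-columns give $x_{li}x_{l'j}\equiv x_{l,i-1}x_{l',j+1}$ for $1\le i,j\le M$. Repeating this step we reach $0$. Next, by (i), $x_{li}y_jy_{j'}$ is congruent to $0$ or to $s_ly_{j'}$. Choosing $i'\ne j'$ we get $s_ly_{j'}\equiv x_{li'}y_{i'}y_{j'}\equiv0$.

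(iii) For a quadric $g$, let $\pi_l(g)$ be the sum of the coefficients of $x_{l1}y_1,...,x_{lM}y_M$ in $g$. Then $\pi_l$ vanishes on the minors (\ref{mixed}) and on all other minors, hence on $J_2$. Since $\pi_l(s_{l'})=\delta_{ll'}$ and $J_1=0$, the claim follows.
\end{proof}

The next theorem is the main construction. It shows that the kernel of any matrix of the appropriate degree is a quotient of a radical ideal of the prescribed type.

\begin{Theorem}\label{C2} Let $K$ be infinite, $k\ge4$, $e_1\ge\cdots\ge e_k\ge1$ and $e_1\ge2$. Let $H=(h_{li})$ be a nonzero $p\times M$ matrix of forms of degree $e_1-1$ in $\nu$ variables $z$, where $M\ge2$. Then there are a polynomial ring $R\supset K[z]$, an unmixed radical ideal $I\subset R$ of type $(e_1,...,e_k)$ and dimension $(p+1)(M+1)+\nu$, and an exact sequence of graded $R$-modules
$$0\to I_0\to I\to Z(H)(-e_1-1)\to0,$$
where the variables other than $z$ act as zero on $Z(H)$. Moreover:
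\begin{itemize}
\item[(i)] $R$ and the Hilbert function of $I_0$ depend only on $p,M,\nu$ and the type.
\item[(ii)] If the type is $(2,1,1,1)$, then $\reg I_0\le4$.
\end{itemize}
\end{Theorem}

\begin{proof} Let
$$R=K[a,b,z,t_1,...,t_{p+2},u_1,u_2,u_3],\qquad T=K[x,y,z,t_1,...,t_{p+2}].$$
Extend $\varphi$ to a surjection $R\to T$ which fixes $z$ and $t$ and sends $u$ to $0$. Choose distinct $\lambda_2,...,\lambda_k\in K^*$, and put
$$F=\sum_{l,i}x_{li}h_{li}+t_1t_2^{e_1-1},\qquad G_i=u_1u_2^{e_i-1}+\lambda_iu_3^{e_i}\quad(2\le i\le k).$$
These forms are absolutely irreducible, since they have degree one in $t_1$ or $u_1$ with coprime coefficients. Define
$$\pp_1=\varphi^{-1}(FT),\qquad \pp_2=(a,t,G_2),\qquad \pp_3=(b,t,G_3),$$
$$\pp_i=(a-b,t,G_i)\quad(4\le i\le k).$$
These are distinct prime ideals of degrees $e_1,...,e_k$. The dimension of $\pp_1$ is $\dim T-1$, and that of the others is $m+\nu+2$. Both numbers equal $(p+1)(M+1)+\nu$. Let $Q=\pp_2\cap\cdots\cap\pp_k$ and $I=\pp_1\cap Q$.

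The ideal $Q$ contains $(t)+Q_0R$, and setting $t=u=0$ maps $Q$ into $Q_0K[a,b,z]$. Therefore $\varphi(Q)=(t)+JT$. Since $\pp_1$ is the full preimage of $FT$, we have
$$\varphi(I)=\varphi(Q)\cap FT=F\cdot(\varphi(Q):F).$$
This gives an exact sequence
\begin{equation}\label{colon1}
0\to Q\cap\Ker\varphi\to I\to(\varphi(Q):F)(-e_1)\to0.
\end{equation}

Let $\fn=(t,x)+(y)^2\subset T$. We claim that
\begin{equation}\label{colon2}
\varphi(Q):F=\fn+\Big\{\sum_jc_jy_j;\ (c_1,...,c_M)\in Z(H)\Big\}.
\end{equation}
By Lemma \ref{C1}(ii), $\fn F\subseteq\varphi(Q)$. Modulo $\fn$, every element of $T$ has a unique representative $g=c_0+\sum_jc_jy_j$ with $c_0,...,c_M\in K[z]$. By Lemma \ref{C1}(i),
$$gF\equiv\sum_{l,i}c_0h_{li}\,x_{li}+\sum_l\Big(\sum_jh_{lj}c_j\Big)s_l\pmod{\varphi(Q)}.$$
By Lemma \ref{C1}(iii), the $x_{li}$ and $s_l$ are linearly independent over $K[z]$ in $T/\varphi(Q)=(K[x,y]/J)\otimes_KK[z]$. Since $H\ne0$, it follows that $gF\in\varphi(Q)$ if and only if $c_0=0$ and $(c_1,...,c_M)\in Z(H)$. This proves (\ref{colon2}).

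Hence $(\varphi(Q):F)/\fn\cong Z(H)(-1)$. Let $I_0\subseteq I$ be the preimage of $\fn(-e_1)$ in (\ref{colon1}). We obtain the exact sequence of the theorem, and also
$$0\to Q\cap\Ker\varphi\to I_0\to\fn(-e_1)\to0.$$
The outer terms here do not depend on $H$, which proves (i). For the type $(2,1,1,1)$, the ideal $Q\cap\Ker\varphi$ defines four linear spaces, so its regularity is at most $4$ by [DS]. As $\reg\fn=2$, we get (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{I1}(ii)] Apply Theorem \ref{C2} to $z_0^{e_1-2}H^+$, where $H^+$ is the matrix of Proposition \ref{B4}. The resulting ideal has dimension at most $C'r$ for an absolute constant $C'$. It maps onto $Z(H^+)(-e_1-1)$, so for large $r$ it has a minimal generator of degree greater than $2^{2^{r/2}}$. Given $d$, take $r=\lfloor d/C'\rfloor$ and adjoin variables to $R$ until the dimension is $d$. This changes neither the type nor the degrees of the generators.
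\end{proof}

In degree $5$ the construction determines the regularity exactly.

\begin{Corollary}\label{C3} Let $K$ be infinite and let $N$ be the cokernel of a linear matrix $H$, with $\reg N\ge1$. Then there is an equidimensional union of three linear spaces and a quadric whose ideal $I$ satisfies $\reg I=\reg N+4$.
\end{Corollary}

\begin{proof} The assumption implies $H\neq 0$ and $M\ge 2$. By Theorem \ref{C2}(ii),
$$\Tor_i^R(I,K)_{i+j}\cong\Tor_i^R(Z(H)(-3),K)_{i+j}\qquad\text{for all }i\text{ and all }j\ge5.$$
Since $Z(H)(-1)$ is a second syzygy module of $N$ and $\reg N\ge1$, we have $\reg Z(H)(-3)=\reg N+4\ge5$.
\end{proof}

\begin{Example}\label{C4} For $p\ge2$ the matrix $H_p$ of Example \ref{B1} gives an unmixed radical ideal of degree $5$ and dimension $p^2+3p+4$. Its regularity is $p+3$, and it has a minimal generator of that degree.
\end{Example}

\section{Prime ideals over arbitrary fields}\label{D}

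Let $L=K(\theta)$ be a field extension of degree $q\ge4$, not necessarily separable. The role of the quadruple of subspaces is now played by one $K$-subspace of an $L$-vector space. Fix a $K$-linear map $\chi:L\to K$ with
$$\chi(1)=\chi(\theta)=\chi(\theta^2)=0,\qquad\chi(\theta^3)=1.$$
Let $m\ge2$, let $\tau$ be an indeterminate, and let $U_j\subset K[\tau]$ be the space of polynomials of degree less than $j$. Put
$$W=L\otimes_KU_m,\qquad X=U_m\oplus(\theta\tau-\theta^2)U_{m-1}\subset W.$$

\begin{Lemma}\label{D1} Every $L$-linear map $\psi:W\to W$ with $\psi(X)\subseteq X$ is multiplication by an element of $K$.
\end{Lemma}

\begin{proof} There are $K$-linear maps $\alpha:U_m\to U_m$ and $\beta:U_m\to U_{m-1}$ such that $\psi(f)=\alpha(f)+(\theta\tau-\theta^2)\beta(f)$ for $f\in U_m$. For $g\in U_{m-1}$, the space $X$ contains $\psi(\theta\tau g-\theta^2g)$, which equals
\begin{equation}\label{brick}
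\theta\alpha(\tau g)+\theta^2\big(\tau\beta(\tau g)-\alpha(g)\big)-\theta^3\big(\beta(\tau g)+\tau\beta(g)\big)+\theta^4\beta(g).
\end{equation}
The map $\chi\otimes1$ kills $X$. Applying it to (\ref{brick}) gives $\beta(\tau g)=(c-\tau)\beta(g)$, where $c=\chi(\theta^4)$. So $\beta(\tau^j)=(c-\tau)^j\beta(1)$ for $j\le m-1$. As $\beta(\tau^{m-1})\in U_{m-1}$, this forces $\beta(1)=0$ and hence $\beta=0$.

Now (\ref{brick}) says that $\theta\alpha(\tau g)-\theta^2\alpha(g)\in X$, which implies $\alpha(\tau g)=\tau\alpha(g)$. Thus $\alpha(\tau^j)=\tau^j\alpha(1)$ for $j\le m-1$. Since $\alpha(\tau^{m-1})\in U_m$, we get $\alpha(1)\in K$.
\end{proof}

Let $W^*$ be the $L$-dual of $W$. Then $\langle w,y\rangle=\chi(y(w))$ is a perfect $K$-bilinear pairing between $W$ and $W^*$. Let $Y\subset W^*$ be the orthogonal complement of $X$. The following lemma replaces Lemma \ref{C1}.

\begin{Lemma}\label{D2} With this notation:
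\begin{itemize}
\item[(i)] The $K$-span of the elements $x\otimes y$, $x\in X$, $y\in Y$, is the kernel of the $K$-linear map $W\otimes_LW^*\to K$ given by $w\otimes y\mapsto\langle w,y\rangle$.
\item[(ii)] $X$ spans $W$ and $Y$ spans $W^*$ over $L$.
\end{itemize}
\end{Lemma}

\begin{proof} (i) Every $K$-linear functional on a finite-dimensional $L$-space is the composition of an $L$-linear functional with $\chi$. Hence every $K$-linear functional on $W\otimes_LW^*$ has the form $w\otimes y\mapsto\langle\psi(w),y\rangle$, where $\psi$ is $L$-linear. It kills all the elements $x\otimes y$ if and only if $\psi(X)\subseteq X$. By Lemma \ref{D1}, this means $\psi\in K$.

(ii) The claim for $X$ is clear. If $Y$ does not span $W^*$, there is $w\ne0$ with $y(w)=0$ for all $y\in Y$. Then $Lw\subseteq X$, and an $L$-linear projection of $W$ onto $Lw$ contradicts Lemma \ref{D1}.
\end{proof}

\begin{Theorem}\label{D3} Let $H'$ be a nonzero linear $p'\times M'$ matrix in $\nu$ variables over $K$. Then there is a homogeneous prime ideal $P$ in a polynomial ring over $K$, of degree $2q$ and dimension at most $(p'+2)(M'+1)+\nu$, which has a minimal generator of degree at least $\sigma(H')$.
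\end{Theorem}

\begin{proof} Put $p=p'+1$, $m=M'+1$ and $M=qm$. Pad $H'$ with zero columns to size $p'\times(M-1)$. Let $H=(h_{li})$ be the block diagonal $p\times M$ matrix formed by this matrix and one new variable $z'$. Then $\sigma(H)=\sigma(H')$. From now on $z$ denotes all $\nu+1$ variables.

Let
$$T=\Sym_L(W^p\oplus W^*)\otimes_KK[z].$$
This is a polynomial ring over $L$. Let $A\subset T$ be the $K$-subalgebra generated by $X^p$, $Y$ and $z$. Both rings are trigraded by the degrees in $W^p$, in $W^*$ and in $z$. A subscript $(i,j)$ will refer to the first two degrees.

Choose dual $K$-bases $x_1,...,x_M$ of $W$ and $y_1,...,y_M$ of $W^*$, and write $x_{li}$ for $x_i$ in the $l$-th copy of $W$. Put
$$F=\sum_{l,i}x_{li}h_{li}\in T_{(1,0)}.$$
We have $F=F'+x_{pM}z'$, where $F'\ne0$ involves neither $z'$ nor the last copy of $W$. So $F$ is an irreducible quadric over $L$. Hence $S=A/(A\cap FT)$ is a standard graded $K$-domain. Write $S=R/P$, where $R$ is the symmetric algebra over $K$ of the space of linear forms of $A$.

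By Lemma \ref{D2}(ii), $T/FT=L\cdot S$ is finite over $S$. Therefore
$$\dim S=\dim T-1=(p'+2)(M'+1)+\nu.$$
Choose nonzero $w$ in the first copy of $W$ and nonzero $y\in W^*$ with $y(w)=0$. By Lemma \ref{D2}(i), $Lwy\subseteq A$, while $wy\notin FT$. So $L$ lies in the fraction field of $S$, and $T/FT$ has rank one over $S$. Its multiplicity over $K$ is $2q$, whence $\deg S=2q$.

By Lemma \ref{D2}(i), $T_{(1,1)}/A_{(1,1)}$ is a free $K[z]$-module with a basis $s_1,...,s_p$ such that $x_{li}y_j$ has class $\delta_{ij}s_l$. An element $g\in T_{(0,1)}$ is uniquely of the form $\sum c_jy_j$ with $c_j\in K[z]$, and the class of $gF$ is $\sum_l(\sum_jh_{lj}c_j)s_l$. Consequently
$$(A\cap FT)_{(1,1)}=\Big\{F\sum_jc_jy_j;\ (c_1,...,c_M)\in Z(H)\Big\}.$$

Suppose that $P$ is generated in degrees at most $D$. Then the ideal $A\cap FT$ of $A$ is generated by trihomogeneous elements of total degree at most $D$. As a $K[z]$-module, it is generated by their products with elements of $K[X^p,Y]$, and these products have degree at most $D$ in $z$. Taking the component $(1,1)$, we get $\sigma(H)\le D$.
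\end{proof}

\begin{proof}[Proof of Theorem \ref{I2}] For (ii), apply Theorem \ref{D3} to the matrices of Example \ref{B1}. If $K$ is infinite, use the matrices $H^+$ of Proposition \ref{B4} instead, and adjoin variables as in the proof of Theorem \ref{I1}(ii).

Let $K$ be perfect and let $P$ be a homogeneous prime of degree $e$. Its extension to the algebraic closure $\bar K$ has the same regularity, and it is an intersection of $k$ conjugate primes of degree $e/k$, for some $k$. If $e\le7$, then $k\le3$ or $e/k=1$. If $K$ is algebraically closed or real closed, then $k\le2$. Thus Theorem \ref{I1}(i) gives (iii) and one implication of (i).

For the other implication, assume that a bound exists. By (ii), $K$ has no simple extension of degree at least $4$. Then $K$ is perfect, since in characteristic $\ell$ an $\ell^2$-th root of an element outside $K^\ell$ has degree $\ell^2$. So all finite extensions of $K$ are simple, and $[\bar K:K]\le3$. By the Artin-Schreier theorem, $K$ is algebraically closed or real closed.
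\end{proof}

\section{The number of Hilbert functions}\label{E}

In this section $K$ is algebraically closed. For the lower bound in Theorem \ref{I3} we convert the torsion element of Proposition \ref{B4} into a one-parameter family with many Hilbert functions. Here $x,y,u,v$ denote single variables. For $\mu\in K^*$ put
$$f_\mu=(xu^2-yv^2)(xu^2-\mu yv^2).$$

\begin{Lemma}\label{E1} Let $N$ be a finitely generated graded $K[z]$-module containing an element which is killed by a power of $z_0$, but not by $z_0^E$. Let $G=N\otimes_KN\otimes_KK[u,v]$, and let $x,y$ act as $z_0$ on the first and the second factor, respectively. If $\mu$ runs over roots of unity of pairwise different orders between $2$ and $E$, then the modules $G/f_\mu G$ have pairwise different Hilbert functions.
\end{Lemma}

\begin{proof} We first study multiplication by $f_\mu$ on
$$B_{b,b'}=K[x,y,u,v]/(x^b,y^{b'}),\qquad 1\le b,b'\le\infty,$$
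where $x^\infty=y^\infty=0$. Put $\rho=xu^2/(yv^2)$, so that
$$f_\mu=xyu^2v^2\big(\mu\rho^{-1}-(1+\mu)+\rho\big).$$
For a Laurent monomial $\omega$, let $\mathcal I$ be the set of integers $i$ such that $\omega\rho^i$ is a nonzero monomial of $B_{b,b'}$. Define $\mathcal J$ in the same way for $xyu^2v^2\omega\rho^i$. Both are finite intervals. Multiplication by $f_\mu$ is a direct sum of blocks, one for each class of $\omega$ modulo powers of $\rho$. A block has its columns indexed by $\mathcal I$ and its rows by $\mathcal J$. Column $i$ has the entries $\mu,\,-(1+\mu),\,1$ in those of the rows $i-1,\,i,\,i+1$ which belong to $\mathcal J$.

If $\mathcal I\ne\mathcal J$, the rank of the block does not depend on $\mu$. This is clear if one of the intervals is empty. If $\min\mathcal J<\min\mathcal I$, the columns $i$ with $i-1\in\mathcal J$ are in echelon form and the remaining columns are zero. The other three cases follow by transposing or by reversing the order of the indices.

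If $\mathcal I=\mathcal J$ has $\ell\ge1$ elements, the determinant of the block is $\pm(1+\mu+\cdots+\mu^\ell)$. For $\mu$ of order $k\ge2$ it vanishes if and only if $k$ divides $\ell+1$. Let us locate these blocks. Writing $\omega\rho^i=x^\alpha y^\beta u^\gamma v^\delta$, we have
\begin{align*}
i\in\mathcal I&\iff 0\le\alpha<b,\quad 0\le\beta<b',\quad \gamma,\delta\ge0,\\
i\in\mathcal J&\iff -1\le\alpha<b-1,\quad -1\le\beta<b'-1,\quad \gamma,\delta\ge-2.
\end{align*}
So $\mathcal I=\mathcal J$ forces $\alpha=b-2$ at the last index and $\beta=b'-2$ at the first index. In particular $\ell+1\le b,b'<\infty$. At the last index $\beta=b'-1-\ell$ and $\gamma\ge2\ell-2$, whence
$$\deg\omega\ge b+b'+\ell-5.$$
Conversely, whenever $\ell+1\le b,b'<\infty$, the monomial $\omega=x^{b-2}y^{b'-1-\ell}u^{2\ell-2}$ gives such a block in exactly this degree. Thus, for $\mu$ of order $k\ge 2$, a singular block with $\mathcal I=\mathcal J$ exists if and only if $k\le b,b'<\infty$, and the first one occurs in degree $b+b'+k-6$.

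Now regard $N$ as a graded $K[z_0]$-module. Its torsion is killed by a power of $z_0$. The quotient by the torsion is free, being graded, torsion-free and bounded below. Hence
$$N\cong\bigoplus_i\big(K[z_0]/(z_0^{b_i})\big)(-d_i),\qquad 1\le b_i\le\infty,$$
with finitely many summands generated in each degree. By assumption some finite $b_i$ exceeds $E$. We get $G\cong\bigoplus_{i,j}B_{b_i,b_j}(-d_i-d_j)$.

Let $\kappa(t)$ be the total dimension of the kernels of the blocks with $\mathcal I\ne\mathcal J$ in $G_t$. It does not depend on $\mu$. For $\mu$ of order $k$, $2\le k\le E$, the least $t$ with $\dim_K(0:_Gf_\mu)_t>\kappa(t)$ is
$$k-6+\min\{d_i+d_j+b_i+b_j;\ k\le b_i,b_j<\infty\}.$$
This number is strictly increasing in $k$. Since the Hilbert function of $G/f_\mu G$ determines that of $0:_Gf_\mu$, the lemma follows.
\end{proof}

\begin{Proposition}\label{E2} For $d\ge d_0$, the reduced equidimensional $K$-algebras of degree $5$ and dimension $d$ have at least $2^{2^{\varepsilon d}}$ different Hilbert functions.
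\end{Proposition}

\begin{proof} Apply Lemma \ref{E1} to $N=\Coker H$ from Proposition \ref{B4}, with $E=2^{2^r}$. In any characteristic, at least $E/2-1$ of the numbers $2,...,E$ are orders of roots of unity in $K$. So the modules $G_\mu=G/f_\mu G$ have at least $E/2-1$ different Hilbert functions. The module $G$ has $16$ generators and $O(r)$ linear relations. It remains to replace $f_\mu$ by linear relations.

Let $\Omega$ be the set of monomials of degree at most $5$ in $x,y,u,v$. For $\omega\in\Omega\setminus\{1\}$ choose a variable $\zeta_\omega$ dividing $\omega$. Write $f_\mu=\sum_{\deg\omega=5}\ell_\omega\omega$ with linear forms $\ell_\omega$. Let $s$ be a new variable, and let $C_\mu$ be the $K[x,y,u,v,s]$-module with generators $\eta_\omega$, $\omega\in\Omega$, and relations
$$s\eta_\omega-\zeta_\omega\eta_{\omega/\zeta_\omega}\quad(\omega\ne1),\qquad\sum_{\deg\omega=5}\ell_\omega\eta_\omega.$$
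Put $G'_\mu=G\otimes C_\mu$ and $G''_\mu=G\otimes(C_\mu/\langle\eta_1\rangle)$, with tensor products over $K[x,y,u,v]$. Since $f_\mu\eta_1=s^5\sum\ell_\omega\eta_\omega=0$, we have an exact sequence
$$G_\mu[s]\to G'_\mu\to G''_\mu\to0.$$
The first map is injective. Indeed, $\eta_\omega\mapsto\omega/s^{\deg\omega}$ defines a map $G'_\mu\to G_\mu[s,s^{-1}]$, and the composition is the inclusion.

Hence the Hilbert functions of $G'_\mu$ and $G''_\mu$ together determine that of $G_\mu$. So one of these two families has at least $\sqrt{E/2-1}$ different Hilbert functions. Its members are cokernels of nonzero linear matrices of one common size, with $O(1)$ rows and $O(r)$ columns, in $O(r)$ variables. The kernels of these matrices then have equally many Hilbert functions. By Theorem \ref{C2}(i), so do the associated ideals of type $(2,1,1,1)$. These have a common dimension $O(r)$, and we conclude by adjoining variables.
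\end{proof}

For the upper bound we use the following result. The zero pattern of a list of polynomials at a point is the set of those members which vanish there.

\begin{Lemma}\label{E3} {\rm [RBG]} A list of $m$ polynomials of degree at most $s$ in $w$ variables has at most $\binom{ms+w}{w}\le(ms+1)^w$ zero patterns on $K^w$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{I3}] The lower bound is Proposition \ref{E2}. Let $S=R/I$ be reduced, with $\dim S=d\ge2$ and $\adeg I\le a$. The cone over a component of degree $e_i$ spans a vector space of dimension at most $d+e_i-1\le de_i$. So we may assume that $R$ has $n=ad$ variables.

If $a\le4$, then $\reg S\le c$ for an absolute constant $c$, by Theorem \ref{I1}(i). The Koszul complex shows that $\dim_K\Tor_i^R(S,K)_{i+j}\le2^nn^j$. Hence there are at most $(2^nn^c+1)^{(n+1)(c+1)}=2^{O(d^2)}$ Betti tables, and no more Hilbert functions.

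Now fix any $a\ge 5$. By (\ref{Hoa}), the Hilbert function $H_S(t)$ agrees with a polynomial of degree $d-1$ for $t\ge a^{2^{d-1}}$. So it is determined by its values for $t\le t_0:=a^{2^{d-1}}+d$.

Write $I=\pp_1\cap\cdots\cap\pp_a$, allowing repetitions. As recalled in Section \ref{A}, the $\pp_i$ are generated in degrees at most some $\delta$ depending only on $a$. We may therefore generate each $\pp_i$ by $n^j$ forms of each degree $j\le\delta$, some of which may be zero. The coefficients of all these forms give a point of $K^w$, where $w\le a\delta n^{2\delta}$.

Let $\Phi_t$ be the matrix whose columns are the monomial multiples of degree $t$ of these generators, so that its image is $\bigoplus_i(\pp_i)_t\subseteq R_t^a$. Let $\Psi_t$ be obtained from $\Phi_t$ by appending a basis of the diagonal copy of $R_t$. Then
$$H_S(t)=\operatorname{rank}\Psi_t-\operatorname{rank}\Phi_t.$$
For $t\le t_0$ these matrices have at most $s=a(t_0+1)^n$ rows, and their entries have degree at most $1$ on $K^w$.

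For each of these matrices and each $j<s$, the locus where the rank is at most $j$ is defined by minors, which have degree at most $s$. As a set, it is also defined by $w+1$ general linear combinations of them. Thus $H_S$ is determined by the zero pattern of a fixed list of $m=2(t_0+1)s(w+1)$ polynomials of degree at most $s$. By Lemma \ref{E3},
$$\log_2h(a,d)\le w\log_2(ms+1)\le d^{O(1)}2^d,$$
as required.
\end{proof}

\section*{References}

\begin{itemize}
\item[{[AH]}] T. Ananyan and M. Hochster, {\it Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. {\bf 33}(2020), 291--309.

\item[{[BS]}] D. Bayer and M. Stillman, {\it On the complexity of computing syzygies}, J. Symbolic Comput. {\bf 6}(1988), 135--147.

\item[{[C+]}] G. Caviglia, M. Chardin, J. McCullough, I. Peeva and M. Varbaro, {\it Regularity of prime ideals}, Math. Z. {\bf 291}(2019), 421--435.

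\item[{[CLM]}] G. Caviglia, Y. Liang and C. Meng, {\it Explicit Stillman bounds for all degrees}, arXiv:2507.19617.

\item[{[DS]}] H. Derksen and J. Sidman, {\it A sharp bound for the Castelnuovo-Mumford regularity of subspace arrangements}, Adv. Math. {\bf 172}(2002), 151--157.

\item[{[DR]}] V. Dlab and C. M. Ringel, {\it Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. {\bf 6}(1976), no. 173.

\item[{[EG]}] D. Eisenbud and S. Goto, {\it Linear free resolutions and minimal multiplicity}, J. Algebra {\bf 88}(1984), 89--133.

\item[{[GP]}] I. M. Gelfand and V. A. Ponomarev, {\it Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space}, Colloq. Math. Soc. J\'anos Bolyai {\bf 5}, North-Holland, 1972, 163--237.

\item[{[H]}] L. T. Hoa, {\it Finiteness of Hilbert functions and bounds for Castelnuovo-Mumford regularity of initial ideals}, Trans. Amer. Math. Soc. {\bf 360}(2008), 4519--4540.

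\item[{[Ka]}] M. Katzman, {\it An example of an infinite set of associated primes of a local cohomology module}, J. Algebra {\bf 252}(2002), 161--166.

\item[{[Kl]}] S. L. Kleiman, {\it Les th\'eor\`emes de finitude pour le foncteur de Picard}, in: SGA 6, Lecture Notes in Math. {\bf 225}, Springer, 1971, 616--666.

\item[{[Ko]}] J. Koll\'ar, {\it Sharp effective Nullstellensatz}, J. Amer. Math. Soc. {\bf 1}(1988), 963--975.

\item[{[MM]}] E. W. Mayr and A. R. Meyer, {\it The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. {\bf 46}(1982), 305--329.

\item[{[Mc]}] J. McCullough, {\it A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. {\bf 139}(2011), 2017--2023.

\item[{[MP]}] J. McCullough and I. Peeva, {\it Counterexamples to the Eisenbud-Goto regularity conjecture}, J. Amer. Math. Soc. {\bf 31}(2018), 473--496.

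\item[{[RBG]}] L. R\'onyai, L. Babai and M. K. Ganapathy, {\it On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. {\bf 14}(2001), 717--735.

\item[{[SS]}] A. K. Singh and I. Swanson, {\it Associated primes of local cohomology modules and of Frobenius powers}, Int. Math. Res. Not. (2004), no. 33, 1703--1733.

\item[{[U]}] B. Ullery, {\it Designer ideals with high regularity}, Math. Res. Lett. {\bf 21}(2014), 1215--1225.
\end{itemize}
\end{document}
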